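\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title{Zombies and Survivors on toroidal grids of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the probabilistic game of Zombies and Survivors, zombies start at random vertices of a graph and chase a survivor along randomly chosen shortest paths. The zombie number is the least number of zombies that eat him with probability at least $1/2$. We determine it, up to a polylogarithmic factor, for toroidal grids of every dimension $d\ge 3$. On the Cartesian product of $d$ cycles of length $n$, where $d+1$ cops suffice, the zombie number is $n^{d-1/2+o(1)}$. The survivor runs along a diagonal while touring the vertices of a small simplex. This makes every zombie that he has overtaken in two coordinates miss him.
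\end{abstract}

\maketitle

\section{Introduction}

Many variants of Cops and Robbers weaken the pursuers in some way; see the books~\cite{BN,BP}. One way is to insist that each move of a pursuer brings it closer to its target. Such pursuers are called zombies. A deterministic game with zombies was introduced in~\cite{FHMP} and studied further in~\cite{BBBLN,BDS}. We consider the probabilistic game, which is due to Bonato, Mitsche, P\'erez-Gim\'enez, and Pra\l{}at~\cite{BMPP}.

\bigskip

Let $G$ be a connected graph. Each of $k$ \emph{zombies} is placed independently on a uniformly random vertex, and then the \emph{survivor} chooses his own vertex. In each round, every zombie steps to a neighbour that is closer to the survivor, chosen uniformly and independently. Then the survivor, who sees all the zombies, steps to a neighbour or passes. He is \emph{eaten} if he ever shares a vertex with a zombie, and he wins otherwise. Write $s_k(G)$ for his winning probability under optimal play; it does not increase with $k$. The \emph{zombie number} $z(G)$ is the least $k$ with $s_k(G)\le 1/2$. The \emph{cost of being undead} is $Z(G)=z(G)/c(G)$, where $c(G)$ is the cop number.

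The zombie numbers of cycles, hypercubes, incidence graphs of projective planes, and square grids were found in~\cite{BMPP}, exactly or asymptotically. In each case the cost of being undead is bounded. Toroidal grids behave differently. Let $T_n^d$ be the Cartesian product of $d$ cycles of length $n\ge4$, so that $c(T_n^d)=d+1$ by~\cite{NN}. It was shown in~\cite{BMPP} that $z(T_n^2)\ge \sqrt n/(\omega\log n)$ whenever $\omega\to\infty$, and upper bounds and other grid graphs were left for future work. Pra\l{}at~\cite{P} proved that $z(T_n^2)=O(n^2)$ and suggested that his approach might give $O(n^{3/2})$. For $d\ge3$, we know of no earlier bounds beyond the trivial $d+1\le z(T_n^d)=O(n^d\log n)$.

We show that $z(T_n^d)=n^{d-1/2+o(1)}$ for every $d\ge3$. In terms of the number $N$ of vertices, this is $N^{1-1/(2d)+o(1)}$. Thus, for every $\varepsilon>0$ there are Cayley graphs of bounded degree and bounded cop number whose cost of being undead exceeds $N^{1-\varepsilon}$. Our two bounds differ by a power of $\log n$, which we have not been able to remove.

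The exponent is not the one that the obvious strategy suggests. The following picture is heuristic and is not used in the proofs. Suppose that the survivor runs along the main diagonal. Once he has overtaken a zombie in some coordinate, its lag in that coordinate behaves like a reflected random walk. Zombies therefore pile up near each coordinate hyperplane through his position, where their density is multiplied by about $\sqrt n$. Near an axis, $d-1$ of these factors combine, and this points to a threshold of $n^{(d+1)/2}$ zombies. We prove that one factor of $\sqrt n$ is unavoidable, but that a small periodic detour removes the effect of all the others.

\bigskip

The paper is organized as follows. In Section~\ref{sec:tori}, we state the main result, Theorem~\ref{thm:main}, and fix our description of the game. Section~\ref{sec:upper} gives the upper bound, by tracing zombies backwards from the moment at which they eat the survivor. Section~\ref{sec:lower} gives the lower bound, and its key step is Lemma~\ref{lem:repel}.

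\bigskip

We use the Chernoff and Azuma--Hoeffding inequalities (see~\cite{JLR}) and Wald's identity. We also use the following consequence of the central limit theorem. For fixed $d\ge2$ there is $c_0>0$ such that, if $X\in\Bin(N,1/d)$, then
\begin{equation}\label{eq:bin}
\E(X-N/d)^+=\E(N/d-X)^+\ge c_0\sqrt N ,
\end{equation}
where $y^+=\max\{y,0\}$. The dimension $d$ is fixed throughout, $n\to\infty$, and implicit constants may depend on $d$. An event holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability tends to $1$. We write $e_1,\dots,e_d$ for the unit vectors, $\one$ for their sum, and $\|\cdot\|$ for the $\ell_1$ norm.

\section{Toroidal grids}\label{sec:tori}

\begin{theorem}\label{thm:main}
For every $d\ge3$ there is a constant $C$ such that, for all sufficiently large $n$,
$$
\frac{n^{d-1/2}}{\log^{20d}n}\le z(T_n^d)\le Cn^{d-1/2}.
$$
Hence, $Z(T_n^d)=n^{d-1/2+o(1)}$.
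\end{theorem}

We identify the vertex set with $\Z_n^d$. As in~\cite{BMPP}, each zombie draws its randomness in advance. It picks a starting vertex and, for each round, a uniformly random ordering of the $2d$ directions. In that round it takes the first direction that brings it closer to the survivor. We let the game continue after the survivor is eaten, with the convention that a zombie on his vertex passes.

Let $u_t$ be the position of the survivor at \emph{time} $t$, that is, at the end of round $t$, and let $\Delta_t=u_t-u_{t-1}$. For a given zombie, let $x(t)$ be its position minus $u_t$. Let $x'(t)$ be its relative position just after its own move in round $t$, so that $x(t)=x'(t)-\Delta_t$. Coordinates are taken in $[-n/2,n/2)$, and so $\|x(t)\|$ is its distance to the survivor. He wins exactly when $\|x(t)\|\ge2$ for all zombies and all $t\ge0$. Note that
\begin{equation}\label{eq:dist}
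\|x(t-1)\|-2\le\|x(t)\|\le\max\{\|x(t-1)\|,1\}.
\end{equation}

A coordinate equal to $-n/2$ is \emph{antipodal}. If no coordinate is antipodal, then the zombie picks one of its non-zero coordinates uniformly and moves it one step towards $0$. An antipodal coordinate can be moved in either direction, and counts twice in this choice.

\section{The upper bound}\label{sec:upper}

We follow Pra\l{}at~\cite{P} in fixing the trajectory of the survivor and taking a union bound. The work lies in the next lemma. In this section $T=\lfloor n/10\rfloor$, and the arguments need only $d\ge2$.

\begin{lemma}\label{lem:one}
For every fixed trajectory $u_0,\dots,u_T$, a single zombie eats the survivor within $T$ rounds with probability $\Omega(n^{3/2-d})$.
\end{lemma}

\begin{proof}
By~\eqref{eq:dist}, only zombies with $\|x(0)\|\le 2T<n/2$ matter, and these move as they would in $\Z^d$. We may therefore work in $\Z^d$. We may also suppose that in round $t$ the zombie moves its first non-zero coordinate in a uniformly random ordering $\sigma_t$ of $\{1,\dots,d\}$. Given the orderings, let $\mathcal E$ be the set of starting points $x(0)$ from which it eats the survivor within $T$ rounds. We must show that $\E|\mathcal E|=\Omega(T^{3/2})$.

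Fix a coordinate $i$, and call $t$ an \emph{$i$-round} if $\sigma_t$ begins with $i$. For $a\in\Z$, consider the following walk $y$ on $\Z$ with $y(0)=a$. In round $t$, it first moves one step towards $0$ if $t$ is an $i$-round and $y(t-1)\neq0$. Then the $i$-th coordinate of $\Delta_t$ is subtracted from it. An $i$-round $t$ is \emph{idle} for this walk if $y(t-1)=0$.

Suppose that round $t$ is idle, where $2\le t\le T$. We construct a starting point with $i$-th coordinate $a$ from which the zombie first eats the survivor in round $t$. For $s\le t$, let $j_s$ be the second entry of $\sigma_s$ if $s$ is idle, and its first entry otherwise. Let coordinate $i$ follow $y$. Define the other coordinates backwards in time, starting from $x'(t)=0$. If $j_s\ne i$, obtain $x(s-1)$ from $x'(s)$ by increasing the absolute value of coordinate $j_s$ by one, in either direction if that coordinate is $0$. If $j_s=i$, leave the other coordinates unchanged. Then put $x'(s-1)=x(s-1)+\Delta_{s-1}$.

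In each round $s$, the first non-zero coordinate of $x(s-1)$ in the ordering $\sigma_s$ is $j_s$. So this is the true route of the zombie that starts at $x(0)$. We have $x(t-1)=\pm e_{j_t}$, and we choose the sign so that $x'(t-1)\ne0$. Then $\|x(t-2)\|\ge2$, and by~\eqref{eq:dist} the survivor is not eaten before round $t$. Distinct pairs $(a,t)$ give distinct starting points. Hence $|\mathcal E|$ is at least the number of pairs $(a,t)$ such that $2\le t\le T$ and $t$ is idle for the walk started at $a$.

To count these pairs, run the walks from all $a\in\Z$ at once. Initially there is one walk at each integer. The move in an $i$-round takes this configuration to itself together with two extra walks at $0$, while a step of the survivor only translates it. So at any time there is one walk at each integer, and in addition there are two copies of $y^\tau$ for each past $i$-round $\tau$. Here $y^\tau$ denotes the walk that is at $0$ just after the zombie's move in round $\tau$.

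Let $m_i(\tau)$ be the number of steps that the survivor takes in coordinate $i$ in rounds $\tau,\dots,T-1$. Only these steps can increase $|y^\tau|$, and every $i$-round that is not idle decreases it. If $X_i(\tau)$ is the number of $i$-rounds in $(\tau,T]$, then at least $(X_i(\tau)-m_i(\tau))^+$ of them are idle for $y^\tau$. Now $X_i(\tau)\in\Bin(T-\tau,1/d)$ is independent of $\sigma_\tau$, so
$$
\E|\mathcal E|\ge\frac2d\sum_{\tau=1}^{T}\E\big(X_i(\tau)-m_i(\tau)\big)^+ .
$$
For every $\tau$, some $i$ has $m_i(\tau)\le(T-\tau)/d$. Summing over $i$ and using~\eqref{eq:bin}, we obtain $d\,\E|\mathcal E|\ge(2c_0/d)\sum_\tau\sqrt{T-\tau}=\Omega(T^{3/2})$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $k=\lceil Cn^{d-1/2}\rceil$, where $C$ is a sufficiently large constant. Then $s_k(T_n^d)\to0$.
\end{lemma}

\begin{proof}
If the survivor is alive after $T$ rounds, then one of the $n^d(2d+1)^T$ possible trajectories escapes every zombie. Against a fixed trajectory the zombies are independent. By Lemma~\ref{lem:one}, that trajectory escapes them all with probability at most $\exp(-\Omega(Cn))$. The union bound finishes the proof.
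\end{proof}

\section{The lower bound}\label{sec:lower}

From now on $d\ge3$. Our goal is the following.

\begin{lemma}\label{lem:lower}
Let $k\le n^{d-1/2}/\log^{20d}n$. Then $s_k(T_n^d)\to1$.
\end{lemma}

The survivor will only take steps $+e_i$. He follows a path that repels all but a few of the zombies, and he steers around those few. At the end he gathers all the zombies behind him. Let $\ell=\lceil\log n\rceil$, and put
$$
A=\ell^3,\qquad P=2d^3A,\qquad M=\ell^{10},\qquad B=\ell^{13},\qquad H=\ell^{14},\qquad L=\ell^{17},
$$
as well as $\eta=n^{-1/2}$ and $T_1=2n\ell^3$.

We first describe his path. Consider the simplex with vertices $w_i=A(\one-de_i)$, for $1\le i\le d$. Thus $w_i$ has $i$-th coordinate $-(d-1)A$, and its other coordinates equal $A$. Let $\pi(t)$ tour $w_1,\dots,w_d,w_1,\dots$ at constant speed, spending $2d^2A$ rounds on each edge. The tour has period $P$, and every coordinate of $\pi(t)$ is at most $A$. Let $\delta=de_1-\one$, and let $\gamma$ be the vector with $\gamma_i=d+1-2i$. Define
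$$
S(t)=\pi(t)+\eta t\,\delta+\theta(t)\,\gamma ,
$$
where $\theta$ takes values in $[0,B]$, $\theta(0)=0$, and $|\theta(t)-\theta(t-1)|\le1/\ell$. The coordinates of $S(t)$ sum to $0$. The second term is a slight drift, which controls the zombies on the far side of the torus. The third term is used for steering.

The curve $y(t)=(t/d)\one+S(t)-S(0)$ has non-negative increments that sum to $1$. Lift the survivor's position to $\Z^d$, with $u_0=0$. In round $t$, let him step in a coordinate in which $y(t)-u_{t-1}$ is largest. This largest value is positive, so no coordinate of $u_t$ exceeds that of $y(t)$ by $1$ or more. The two vectors have the same sum, and so $u_t=y(t)+O(1)$. We call a trajectory obtained in this way \emph{admissible}. If $U_i(s,t)$ is the number of his steps in coordinate $i$ during the rounds in $(s,t]$, then
\begin{align}
U_i(s,t)&=(t-s)/d+S_i(t)-S_i(s)+O(1)\label{eq:U1}\\
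&=(1/d+\eta\delta_i)(t-s)+O(B).\label{eq:U2}
\end{align}

Call a coordinate of a zombie \emph{ahead} if it is positive. A coordinate that is ahead never increases, and it passes through $0$ before becoming negative. A coordinate that is not ahead can become ahead only by \emph{wrapping} from $-\lfloor n/2\rfloor$ to $\lceil n/2\rceil-1$. Once $\|x(t)\|<n/2$, no coordinate ever wraps again. From then on, the distance can drop in a round only if the survivor steps in a coordinate that is ahead.

Let $\D(R)$ be the set of positions $x$ with $\|x\|\le R$ and with at least $d-1$ coordinates ahead. The remarks above, together with~\eqref{eq:dist} and~\eqref{eq:U2}, give two facts.
\begin{enumerate}
\item[(D1)] Suppose that $x(t)\in\D(R)$, $s\le t$, and $R+2(t-s)<n/2$. Then $x(s)\in\D(R+2(t-s))$, and each coordinate that is ahead at time $t$ is ahead throughout $[s,t]$.
\item[(D2)] Suppose that the trajectory is admissible, $x(s)\in\D(R)$, and $H\le R<n/2$. Then $x(t)\notin\D(R)$ for all $t\ge s+2dR$.
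\end{enumerate}

Let $V_i(s,t)$ be the number of moves that a given zombie makes in coordinate $i$ during the rounds in $(s,t]$. The zombie is \emph{typical} if the following hold for all $i$ and all $0\le s<t\le n^{d+2}$.
\begin{enumerate}
\item[(T1)] $V_i(s,t)$ is within $\ell\sqrt{t-s}$ of the sum, over those rounds, of the conditional probability of moving in coordinate $i$ given the past.
\item[(T2)] If at least $\ell^2$ of the first $t$ rounds begin with an antipodal coordinate, then there are at least $\ell$ wraps in the first $t$ rounds.
\end{enumerate}
A round that begins with an antipodal coordinate produces a wrap with probability at least $1/(2d)$. So by the Azuma--Hoeffding and Chernoff inequalities, a zombie is typical with probability $1-e^{-\Omega(\ell^2)}$, whatever the survivor does. In particular, a.a.s.\ all zombies are typical.

The next lemma is the reason for touring the simplex.

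\begin{lemma}\label{lem:repel}
Suppose that $t\le n^{d+2}$ and that during $[t-2P,t]$ the survivor follows part of an admissible trajectory. If a typical zombie has $\|x(t-1)\|\ge2$ and $\|x(t)\|\le1$, then $x(t-2P)\in\D(4P+1)$.
\end{lemma}

\begin{proof}
During $[t-2P,t]$ the distance is at most $4P+1$, so no coordinate wraps or is antipodal. The distance drops in round $t$. Hence some coordinate $h$ is ahead throughout $[t-2P,t-1]$.

Suppose for a contradiction that two coordinates $p$ and $q$ are not ahead at time $t-2P$. Then they are not ahead at any time in $[t-2P,t]$. Choose $t_0\in[t-2P,t-P]$ with $\pi(t_0)=w_p$. For each $i$, let $\tau_i$ be the first time in $[t_0,t]$ at which $x_i\le0$, or let $\tau_i=t$ if there is no such time. Thus $\tau_p=\tau_q=t_0$ and $\tau_h=t$. Since $\pi_p(\tau_p)=-(d-1)A$ and every coordinate of $\pi$ is at most $A$,
\begin{equation}\label{eq:simplex}
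\sum_{i}\pi_i(\tau_i)\le0 .
\end{equation}
Over an interval of length $2P$, the drift and steering terms of $S$ change by $o(A)$. The error in (T1) is $o(A)$ as well.

We count the zombie's moves in two parts. After time $\tau_i$, its moves increase $x_i$ and those of the survivor decrease it. Therefore
$$
V_i(\tau_i,t)=U_i(\tau_i,t)+x_i(t)-x_i(\tau_i).
$$
Here $x_i(t)\ge-1$, and $x_i(\tau_i)\le0$ unless $\tau_i=t$. We sum over $i$, using~\eqref{eq:U1}, \eqref{eq:simplex}, and $\sum_i\pi_i(t)=0$. This gives
$$
\sum_iV_i(\tau_i,t)\ge\sum_i\frac{t-\tau_i}{d}+|x_q(t_0)|-o(A).
$$

Up to time $\tau_i$, coordinate $i$ is non-zero at the start of each round, so it is chosen with probability at least $1/d$. Let $Y$ be the number of rounds in $(t_0,t]$ that begin with $x_q=0$. In those rounds, coordinate $h$ is chosen with probability at least $1/(d-1)$. By (T1),
$$
\sum_iV_i(t_0,\tau_i)\ge\sum_i\frac{\tau_i-t_0}{d}+\frac{Y}{d(d-1)}-o(A).
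$$
The left sides of the last two displays add up to $t-t_0$, and so do the two sums on their right sides. We conclude that $|x_q(t_0)|=o(A)$ and $Y=o(A)$.

Now choose $t_1\in(t_0,t]$ with $\pi(t_1)=w_q$. By~\eqref{eq:U1}, $U_q(t_0,t_1)=(t_1-t_0)/d-dA+o(A)$. By (T1), $V_q(t_0,t_1)\ge(t_1-t_0-Y)/d-o(A)$. Hence
$$
x_q(t_1)=x_q(t_0)+V_q(t_0,t_1)-U_q(t_0,t_1)\ge dA-o(A)>0 .
$$
This contradicts the fact that $q$ is not ahead.
\end{proof}

We next record what happens far away from the survivor.

\begin{lemma}\label{lem:far}
Suppose that the trajectory is admissible up to time $t\le n^{d+2}$. Then the following hold for a typical zombie up to time $t$.
\begin{enumerate}
\item[(a)] There are $O(1)$ wraps, and no coordinate stays ahead for more than $dn$ consecutive rounds.
\item[(b)] Up to time $T_1$, no coordinate wraps after having been $0$.
\item[(c)] From time $T_1$ on, none of the coordinates $2,\dots,d$ is ahead.
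\item[(d)] From time $n^2$ on, each of the coordinates $2,\dots,d$ lies in $[-\sqrt n\,\ell^3,0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:U2}, in any $dn$ rounds the survivor takes more than $n/2$ steps in each coordinate. This bounds the time for which a coordinate stays ahead. After wrapping, a coordinate stays ahead for at least $n/5$ rounds. In that many rounds he takes at least $n/(6d)$ steps in it, and each of these rounds lowers the distance by $2$. The distance starts at no more than $dn/2$, so (a) follows.

By (a) and (T2), fewer than $\ell^2$ rounds begin with an antipodal coordinate. Suppose that $x_i$ is negative at the start of each round in $(s,s']$ and does not wrap in these rounds. Then (T1) and~\eqref{eq:U2} give
\begin{equation}\label{eq:lag}
|x_i(s')|-|x_i(s)|=U_i(s,s')-V_i(s,s')\le\eta\delta_i(s'-s)+\ell\sqrt{s'-s}+O(B).
\end{equation}
For $s'\le T_1$ the right side is $o(n)$, which proves (b).

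Now let $i\ge2$, so that $\delta_i=-1$. The right side of~\eqref{eq:lag} is then at most $\ell^2/(4\eta)+O(B)$. So once $x_i$ has been $0$, it stays in $[-\sqrt n\,\ell^3,0]$. If $x_i$ is negative from time $0$ until a time $s'\ge n\ell^3$, then~\eqref{eq:lag} gives $|x_i(s')|\le n/2-\eta s'/2$. Such a coordinate cannot wrap after time $n\ell^3$, and it reaches $0$ before time $n^2$. Finally, a coordinate that is ahead reaches $0$ within $dn$ rounds. This proves (c) and (d).
\end{proof}

By Lemma~\ref{lem:repel}, the survivor only needs to watch the zombies in $\D(R)$ for polylogarithmic $R$. We now show that these are rare. This is where the factor $\sqrt n$ appears.

\begin{lemma}\label{lem:rare}
Let $R=5dL$. For every fixed admissible trajectory and every $t\le T_1$,
$$
\Prob\big(x(t)\in\D(R)\big)=O\big(L^d\ell^3\,n^{1/2-d}\big).
$$
\end{lemma}

\begin{proof}
We may ignore the event that the zombie is not typical. By Lemma~\ref{lem:far}(b), it is enough to fix $i$ and to consider routes $x(0),x'(1),x(1),\dots,x(t)$ with the following properties. The coordinates other than $i$ are never $0$ and end in $[1,R]$. Coordinate $i$ ends in $[-R,R]$ and does not wrap after its first visit to $0$.

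Each starting point has probability $n^{-d}$. Each move on such a route has probability at most $1/d$ if the round begins with $x_i\ne0$, and at most $1/(d-1)$ otherwise. A non-zero value of a coordinate can be reached by a zombie's move from at most one other value. So, reading backwards, the route is determined by three pieces of data: the history of coordinate $i$, the final values of the other coordinates, and the coordinate that is moved in each round in which $i$ is not.

Give a history of coordinate $i$ a \emph{weight}, with one factor for each round. The factor is $1/d$ if coordinate $i$ is moved, $(d-1)/d$ if it is non-zero and is not moved, and $1$ if it is $0$. Summing over the other data, we find that our routes have total probability at most $n^{-d}R^{d-1}\Sigma$, where $\Sigma$ is the total weight of the allowed histories.

A history that avoids $0$ is determined by its final value and by the set of rounds in which coordinate $i$ is moved. These histories have total weight at most $2R+1$.

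Now consider the histories that first visit $0$ in round $\tau$, where $\tau=0$ refers to the initial position. That visit is caused either by the zombie, from one of two sides, or by the survivor. The same backward reading shows that the parts up to time $\tau$ have total weight at most $3$. After time $\tau$, the factors are the transition probabilities of the chain
$$
y(r)=\min\{y(r-1)+\xi_r,\,0\}-U_i(r-1,r),
$$
where the $\xi_r$ are independent Bernoulli variables with mean $1/d$. For every $s\in[\tau,t]$, we have $-y(t)\ge U_i(s,t)-\sum_{s<r\le t}\xi_r$.

Let $W$ be the random walk with steps $1/d-\eta-\xi_r$, taken in the order $r=t,t-1,\dots$ and continued indefinitely. Let $\zeta$ be the first time at which $W$ exceeds $2R$. By~\eqref{eq:U2}, $y(t)\ge-R$ implies that $\zeta>t-\tau$. Hence
\begin{equation}\label{eq:sigma}
\Sigma\le2R+1+3\sum_{r=0}^{t}\Prob(\zeta>r).
\end{equation}

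Let $N=\lfloor cn\rfloor$, where $c>0$ is a small constant. By~\eqref{eq:bin}, $\E W_N^+\ge c_0\sqrt N-\eta N=\Omega(\sqrt n)$. Cut the walk into successive pieces, each of which ends when it has gained more than $2R$ or has lasted $N$ steps. Their lengths are independent copies of $\min\{\zeta,N\}$. Let $J$ be the number of pieces needed to cover the first $N$ steps. Then $W_N\le(2R+1)J$, and Wald's identity gives $\E J\cdot\E\min\{\zeta,N\}\le2N$. Therefore
$$
\sum_{r<N}\Prob(\zeta>r)=\E\min\{\zeta,N\}=O(R\sqrt n).
$$
Since $\Prob(\zeta>r)$ is non-increasing in $r$ and $t=O(N\ell^3)$, \eqref{eq:sigma} gives $\Sigma=O(R\sqrt n\,\ell^3)$. The lemma follows.
\end{proof}

We can now specify how the survivor steers. Time is divided into \emph{slots} $(jH,(j+1)H]$, for $j\ge0$. A zombie is \emph{listed} for slot $j$ if $x(jH)\in\D(L)$. The slot is \emph{quiet} if no zombie has $x(jH)\in\D(3H)$. At the start of a quiet slot, the survivor looks for a value $\theta'\in[0,B]$ such that
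\begin{equation}\label{eq:steer}
\big|x_a(jH)-x_b(jH)-(\theta'-\theta(jH))(\gamma_a-\gamma_b)\big|\ge M
\end{equation}
for every listed zombie and all $a\ne b$. If there is such a value, he takes the least one and lets $\theta$ move linearly to it during the slot. In every other case, $\theta$ stays constant during the slot. Since $B/H=1/\ell$, the trajectory is always admissible.

The \emph{first phase} of his strategy consists of following this rule. It ends at the first time $t^*\ge n^2$ at which no zombie has a coordinate ahead.

Like the boxed strategies of~\cite{BMPP}, this rule ignores a zombie until it comes close. That provides the independence needed in the next lemma.

\begin{lemma}\label{lem:list}
Let $k$ be as in Lemma~\ref{lem:lower}. Then a.a.s.\ fewer than $\ell^2$ zombies are listed for each slot that starts before time $T_1$.
\end{lemma}

\begin{proof}
Fix a time $t=jH<T_1$ and a set $Q$ of $m=\ell^2$ zombies, and put $s=\max\{0,t-2dL\}$. Suppose that all members of $Q$ are listed for slot $j$. By (D2), none of them was in $\D(L)$ before time $s$. So up to time $s$, the survivor follows the trajectory $\tilde u$ that he would follow if $Q$ were absent. By (D1), each member of $Q$ is in $\D(5dL)$ at time $s$.

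Condition on the randomness of the zombies outside $Q$, which determines $\tilde u$. The members of $Q$ chase $\tilde u$ independently. So the event in question has probability at most $p^m$, where $p$ is the bound in Lemma~\ref{lem:rare}. We have $kp=O(\ell^{17d+3-20d})=o(1)$. The union bound over $t$ and $Q$ gives a failure probability of at most $T_1(kp)^m/m!=o(1)$.
\end{proof}

The expected number of zombies that start within distance $3H$ of $u_0$ is $O(kH^d/n^d)=o(1)$. We may therefore assume from now on that there are none, that all zombies are typical, and that the conclusion of Lemma~\ref{lem:list} holds.

\begin{lemma}\label{lem:phase}
Under these assumptions, $t^*\le n^{d+1}$, and $\|x(t)\|\ge2$ for every zombie and every $t\le t^*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:far}(a), there are only $O(kn)=o(n^{d+1})$ times in the first phase, up to time $n^{d+1}$, at which some zombie has a coordinate ahead. Hence $t^*\le n^{d+1}$. By Lemma~\ref{lem:far}(c), no zombie is listed from time $T_1$ on. So every slot in the first phase has fewer than $\ell^2$ listed zombies. Each inequality~\eqref{eq:steer} excludes an interval of length at most $M$, and $d^2\ell^2M<B$. Thus a value $\theta'$ is found in every quiet slot.

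Suppose that some zombie first has $\|x(t)\|\le1$ at a time $t\le t^*$. It started at distance more than $3H$, so $t>2P$. Put $s=t-2P$ and $j=\lfloor s/H\rfloor$. By Lemma~\ref{lem:repel}, $x(s)\in\D(4P+1)$. By (D1), $x(jH)\in\D(3H)$, and so slot $j$ is not quiet. Let $j'<j$ be the last quiet slot before it; this exists because slot $0$ is quiet.

We claim that $j-j'\le J$, where $J=\lfloor L/(3H)\rfloor$. Otherwise, none of the slots $j'+1,\dots,j'+J$ is quiet. By (D1), every zombie responsible for this was listed for slot $j'$. By (D2), each zombie is responsible for at most $6d$ slots. Then $J\le6d\ell^2$, which is false.

It follows from the claim and (D1) that our zombie was listed for slot $j'$. Moreover, it has two coordinates $a$ and $b$ that are ahead throughout $[j'H,s]$. These are chosen with equal probability in each round, so (T1) gives
$$
|V_a(j'H,s)-V_b(j'H,s)|\le2\ell\sqrt L=o(M).
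$$
Let $\theta'$ be the value chosen in slot $j'$. Then $\theta(s)=\theta'$, and~\eqref{eq:U1} gives
$$
U_a(j'H,s)-U_b(j'H,s)=(\theta'-\theta(j'H))(\gamma_a-\gamma_b)+O(A).
$$
A coordinate that is ahead is decreased by the moves of both players. So~\eqref{eq:steer} implies that $|x_a(s)-x_b(s)|\ge M-o(M)$. This contradicts $\|x(s)\|\le4P+1$.
\end{proof}

It remains to reach a position from which the survivor is safe with certainty.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
By Lemma~\ref{lem:phase}, the survivor lives through the first phase. At time $t^*$ no coordinate of any zombie is ahead. By Lemma~\ref{lem:far}(d), the coordinates $2,\dots,d$ of every zombie lie in $[-\sqrt n\,\ell^3,0]$.

In the second phase, he takes $\lfloor n/10\rfloor$ steps in direction $e_1$. The distance to a zombie can drop only if its first coordinate wraps. That coordinate then stays above $n/4$ for the rest of the phase, so he is not eaten. Each non-zero coordinate is chosen with probability at least $1/(2d)$ in each round. By (T1), the coordinates $2,\dots,d$ of every zombie are therefore $0$ throughout the second half of this phase. Each zombie has still wrapped only $O(1)$ times, so by (T2) its first coordinate cannot be antipodal during that whole half. Consequently, at the end of the phase every zombie is at distance less than $n/2$. No coordinate will ever wrap again.

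In the third phase, he starts a new admissible trajectory with $\theta\equiv0$ and follows it for $dn$ rounds. Only the first coordinate of a zombie can now be ahead, so no zombie enters $\D(4P+1)$. By Lemma~\ref{lem:repel}, no zombie can first come within distance $1$ after the first $2P$ rounds of this phase. None can do so during those $2P$ rounds either, since each zombie begins the phase with no coordinate ahead or at distance more than $n/4$.

By~\eqref{eq:U2}, no coordinate of any zombie is ahead at the end of the third phase, which comes before time $n^{d+2}$. From then on the survivor steps in direction $e_1$ in every round. All distances remain constant and at least $2$, whatever the zombies do, and he wins.
\end{proof}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:upper} and~\ref{lem:lower}, together with $c(T_n^d)=d+1$.

\bigskip

We have made no attempt to optimize the power of $\log n$, and we leave open whether $z(T_n^d)=\Theta(n^{d-1/2})$ for $d\ge3$. By Lemma~\ref{lem:one}, against a constant multiple of $n^{d-1/2}$ zombies, every trajectory fixed in advance is met by $\Omega(n)$ of them in expectation during its first $n/10$ rounds. A strategy that closes the gap would therefore have to dodge zombies far more often than ours does.

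\end{document}
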